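\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mod}{\operatorname{Mod}}

\title[Higher spin structures and symplectic geography]{Higher spin structures and the geography of symplectic 4-manifolds with divisible canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 2$ we determine the Chern numbers of the simply-connected symplectic 4-manifolds of negative signature whose canonical class has divisibility $d$. In non-negative signature we realize all Chern numbers that satisfy the necessary congruences and $c_1^2\leq 9\chi_h-C$, where $C$ depends only on $d$.
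\end{abstract}

\maketitle

\tableofcontents

Hamilton \cite{H} asked which pairs $(\chi_h,c_1^2)$ belong to simply-connected symplectic 4-manifolds whose canonical class $K$ has a given divisibility $d\geq 2$. He found necessary congruences and showed that they are sufficient if $c_1^2=0$, if $d$ is even and the signature $\sigma$ is negative, and if $d$ is odd and $\sigma\leq -16$ is a multiple of $8$. For odd $d$ there are further examples in his thesis, but the general case stayed open, including the existence of a manifold with $c_1^2=d^2$ \cite[Question 24]{H}. Non-negative signature was not considered.

We show that these congruences are sufficient for every lattice point with
\[
0\leq c_1^2<8\chi_h\qquad\text{or}\qquad 0\leq c_1^2\leq 9\chi_h-C(d),
\]
where $C(d)$ is a constant (Theorems \ref{thm neg} and \ref{thm pos}). The first statement settles the problem in negative signature and answers Hamilton's question. Its analogue for minimal manifolds, with no condition on $K$, is due to Akhmedov, Baldridge, Baykur, Kirk and Park \cite{ABBKP,AP}.

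The second statement is optimal up to the value of the constant if the conjectured Bogomolov--Miyaoka--Yau inequality $c_1^2\leq 9\chi_h$ holds for simply-connected symplectic 4-manifolds. It also improves the results known to us in the two classical cases. For minimal manifolds, Braungardt and Kotschick \cite[Theorem 4]{BrK} realized the points with $c_1^2\leq(9-\epsilon)\chi_h-c(\epsilon)$. For spin manifolds, Fushida-Hardy, Harris and Park \cite{FHP} came within a distance of the line $c_1^2=9\chi_h$ which is of order $\sigma^{4/5}$ times a prime gap. In both cases the distance now becomes bounded, see Theorem \ref{thm pos} for $d=2$ and Corollary \ref{cor minimal}. We do not compute $C(d)$, and the points of non-negative signature in the remaining strip are left open.

Instead of computing the canonical class of each manifold, we glue $d$-th roots of canonical bundles. This reduces divisibility to a question about $d$-spin structures on surfaces, and is explained in Sections \ref{sect roots} and \ref{sect sums}. Sections \ref{sect blocks} and \ref{sect neg} treat negative signature, using five building blocks which are summed along surfaces of genus $d+1$. The blocks are modelled on the genus $2$ blocks in \cite{ABBKP,AP}, and the Luttinger surgeries that kill their fundamental groups follow ideas from \cite{BK,FPS,AP,BH}.

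In Sections \ref{sect lefschetz} and \ref{sect pos} we cut open coverings of the Cartwright--Steger surface and close them up again at a bounded cost. This depends on theorems of Stover and Toledo \cite{ST} and of Calderon and Salter \cite{CS}. Coverings of the same surface have been used for symplectic geography before, for example in \cite{ASY}.

\section{Necessary conditions and known cases}\label{sect restrict}

We identify line bundles with their Chern classes and surfaces with their Poincar\'e duals. The \emph{divisibility} of $K$ is the largest integer that divides it, while ``divisible by $d$'' allows any multiple of $d$. Recall that $\sigma=c_1^2-8\chi_h$.

\begin{defn}
Let $d\geq 2$. A point $(x,y)\in\Z^2$ with $y\geq 0$ is \emph{$d$-allowed} if
\begin{itemize}
\item $d$ is odd and $d^2$ divides $y$, or
\item $d$ is even, $2d^2$ divides $y$ and $16$ divides $y-8x$.
\end{itemize}
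A point $(x,y)$ is \emph{$d$-realized} if there is a closed simply-connected symplectic 4-manifold with $(\chi_h,c_1^2)=(x,y)$ whose canonical class has divisibility $d$.
\end{defn}

By \cite[Section 1]{H}, the invariants of a closed simply-connected symplectic 4-manifold with $K$ divisible by $d\geq2$ are $d$-allowed, and the manifold is minimal. The following summarizes \cite[Theorems 15, 19 and 22]{H}.

\begin{thm}[Hamilton]\label{thm ham}
A $d$-allowed point with $\sigma=y-8x<0$ is $d$-realized if $y=0$, or if $d$ is even, or if $\sigma\leq-16$ is divisible by $8$.
\end{thm}

For $y>0$ these manifolds are built from elliptic surfaces, and a regular fibre survives as a symplectic torus of self-intersection $0$.

\section{Roots of line bundles and higher spin structures}\label{sect roots}

A \emph{root} (of order $d$) of a complex line bundle $L$ is a line bundle together with an isomorphism from its $d$-th power to $L$. Roots exist if and only if $c_1(L)$ is divisible by $d$. The group $H^1(\,\cdot\,;\Z_d)$ then acts simply transitively on their isomorphism classes; we call this \emph{twisting}. In particular, roots of a trivialized bundle are the same as classes in $H^1(\,\cdot\,;\Z_d)$. Roots over two open sets can be glued if they are isomorphic over the intersection.

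A \emph{$d$-spin structure} on a closed oriented surface $\Sigma$ is a root of $K_\Sigma$. Along an oriented simple closed curve $c$ the tangent vector trivializes $K_\Sigma$, so the root defines a \emph{winding number} $w(c)\in\Z_d$. With suitable sign conventions the following holds \cite{HJ}, \cite[Section 2]{CS}:
\begin{itemize}
\item A $d$-spin structure is determined by the values of $w$ on a geometric symplectic basis, and these can be arbitrary. Twisting by $\eta$ replaces $w(c)$ by $w(c)+\eta(c)$.
\item The Dehn twist $\tau_c$ satisfies $w(\tau_c(x))=w(x)+\langle x,c\rangle w(c)$.
\item The winding numbers of the boundary components of a subsurface add up to its Euler characteristic.
\end{itemize}
By a \emph{handle} we mean a one-holed torus with two curves that meet once, each called the \emph{dual} of the other. The next lemma is a change of coordinates principle of the kind found in \cite[Section 4]{Sa}.

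\begin{lem}\label{lem match}
Let $d$ be odd and let $\Sigma,\Sigma'$ be surfaces of genus $g\geq3$ with $d$-spin structures. Let $c_1,\dots,c_l\subset\Sigma$ and $c_1',\dots,c_l'\subset\Sigma'$ be systems of disjoint oriented curves with connected complements, such that $w(c_i)=w'(c_i')$ for all $i$. Then there is an orientation preserving diffeomorphism $\Sigma\to\Sigma'$ which maps $c_i$ to $c_i'$ and identifies the $d$-spin structures.
\end{lem}
\begin{proof}
We may assume that $\Sigma=\Sigma'$ and $c_i=c_i'=a_i$ for a geometric symplectic basis $a_1,b_1,\dots,a_g,b_g$. The difference of the two structures vanishes on $a_1,\dots,a_l$. It is therefore a combination of the classes $\langle\,\cdot\,,x\rangle$, where $x$ is one of $a_1,\dots,a_g,b_{l+1},\dots,b_g$. Given such an $x$, let $x'$ be a band sum of $x$ with the boundary of another handle, chosen disjoint from $a_1,\dots,a_l$. Then $x$ and $x'$ bound a subsurface of genus $1$, so $w(x)-w(x')=\pm2$ for every $d$-spin structure. Hence $\tau_x\tau_{x'}^{-1}$ fixes the curves $c_i$ and twists every $d$-spin structure by $\pm2\langle\,\cdot\,,x\rangle$. The claim follows because $2$ is invertible modulo $d$.
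\end{proof}

\section{Generalized fibre sums and Luttinger surgeries}\label{sect sums}

We use the generalized fibre sum of \cite{Go}. Let $\Sigma\subset M$ be a symplectic surface of self-intersection $0$ and $z$ a normal coordinate. We call a punctured tubular neighbourhood of $\Sigma$ the \emph{neck}. On the neck, the wedge product with $dz/z$ identifies the pull-back of $K_\Sigma$ with $K_M$. Up to homotopy this identification is independent of the framing and is preserved by the gluing map $z\mapsto\epsilon/z$ of a fibre sum. It extends over $\Sigma$ to the adjunction isomorphism between $K_\Sigma$ and $K_M+\Sigma$. In particular, a root of $K_M+\Sigma$ induces a $d$-spin structure on $\Sigma$.

\begin{lem}\label{lem log sum}
Let $X=M\#_{\Sigma_M=\Sigma_N}N$ be a symplectic fibre sum along surfaces of self-intersection $0$. Then $\sigma(X)=\sigma(M)+\sigma(N)$ and
\[
c_1^2(X)=(K_M+\Sigma_M)^2+(K_N+\Sigma_N)^2.
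\]
If $K_M+\Sigma_M$ and $K_N+\Sigma_N$ have roots such that the gluing identifies the induced $d$-spin structures, then $K_X$ is divisible by $d$.
\end{lem}
\begin{proof}
The formulas are standard. Away from the surfaces the given roots are roots of $K_X$. On the neck both are the pull-back of the same $d$-spin structure, so they can be glued.
\end{proof}

\begin{lem}\label{lem torus sum}
Let $T_1,\dots,T_l\subset N$ be disjoint symplectic tori of self-intersection $0$ such that $K_N+2\sum T_i$ is divisible by $d$. Let $M_1,\dots,M_l$ be symplectic 4-manifolds with canonical class divisible by $d$, each containing a symplectic torus of self-intersection $0$. Then, for suitable framings, the sum of $N$ with the $M_i$ along these tori has canonical class divisible by $d$.
\end{lem}
\begin{proof}
Since the tangent bundle of a torus $T$ has a translation invariant trivialization, $K$ is trivialized on the neck, and roots become classes in $H^1(T\times S^1;\Z_d)$. A root of $K+cT$ has the value $c-1$ on the meridian. This value is $-1$ for $M_i$ and $+1$ for $N$. The gluing reverses the meridian, so the two classes agree on it. Changing one of the framings by $\lambda\in H^1(T;\Z)$ changes their difference by $\pm\lambda$. Hence the difference can be made zero.
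\end{proof}

Manifolds $N$ for this lemma come from knot surgery \cite{FS}. Let $T$ be a symplectic regular fibre of a nucleus \cite[Section 3.1]{GS} in a simply-connected symplectic 4-manifold. Knot surgery along a parallel copy $T'$, with a fibred knot of genus $h$, adds $2hT$ to the canonical class and does not change $\chi_h$ or $c_1^2$. Afterwards the complement of $T$ is simply-connected. Indeed, the vanishing cycles kill the loops on $T'$, hence the knot group, and hence the meridian of $T'$. The section of the nucleus then kills the meridian of $T$. The same is true for several disjoint nuclei.

\begin{lem}\label{lem rim}
Let $X=M\#_\Sigma N$ be a symplectic fibre sum along surfaces of self-intersection $0$. If $H_1(\Sigma;\Q)\to H_1(M;\Q)\oplus H_1(N;\Q)$ is not injective, then after a small perturbation of the symplectic form the neck contains a symplectic torus of self-intersection $0$.
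\end{lem}
\begin{proof}
Let $\delta\neq0$ be in the kernel and $\gamma$ a simple closed curve with $\gamma\cdot\delta\neq0$. The meridian of $\Sigma$ is rationally null-homologous on both sides, so a push-off of $\delta$ bounds rationally on both sides. The resulting 2-cycle has non-zero intersection with the Lagrangian rim torus $\gamma\times S^1$. Now apply \cite[Lemma 1.6]{Go}.
\end{proof}

Let $\Sigma_h$ be the closed surface of genus $h$ and $\Sigma_h^\circ$ the complement of an open disk in it. The fibre sum of $M$ with $C\times\Sigma_h$, along a symplectic surface $C\subset M$ of self-intersection $0$, replaces $C\times D^2$ by $C\times\Sigma_h^\circ$. Denote the result by $M'$. Collapsing $\Sigma_h^\circ$ to $D^2$ defines a map $p\colon M'\to M$ of degree one. The degrees of the cotangent bundles of $\Sigma_h^\circ$ and $D^2$, relative to the boundary, differ by $2h$. Therefore
\begin{equation}\label{eq product sum}
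K_{M'}=p^*(K_M+2hC),\qquad \sigma(M')=\sigma(M).
\end{equation}
If a symplectic surface $\Sigma\subset M$ meets $C$ positively and transversely, then we may assume that $p^{-1}(\Sigma)$ is symplectic \cite[Theorem 1.4 and Lemma 2.3]{Go}. It represents $p^*\Sigma$.

We now turn to Luttinger surgery \cite{ADK}. Surgery on a Lagrangian torus with meridian $\mu$, along a curve $\gamma$ on the torus, will always have coefficient $\pm1$. The new meridian is $\mu\pm\gamma$, and $\chi_h$ and $c_1^2$ do not change.

\begin{lem}\label{lem lutt}
Let $\Sigma\subset M$ be a symplectic surface with $K_M+\Sigma$ divisible by $d$. Consider Luttinger surgeries on disjoint tori in $M\setminus\Sigma$ along curves $\gamma_1,\dots,\gamma_l$. If there are classes $\eta_i\in H^1(M;\Z)$ with $\eta_i(\gamma_k)=\delta_{ik}$, then $K+\Sigma$ is divisible by $d$ after the surgeries.
\end{lem}
\begin{proof}
A neighbourhood $T^2\times D^2\subset T^*T^2$ of each torus has a translation invariant trivialization of $K$. A root of $K_M+\Sigma$ thus gives a class in $H^1(T^2\times S^1;\Z_d)$ which vanishes on $\mu$. After twisting by multiples of the $\eta_i$ these classes also vanish on the $\gamma_i$, and hence on the new meridians. The regluing map in \cite[Section 2]{ADK} is a shear along the tori. Its differential is unipotent triangular, so it preserves the homotopy class of the trivialization. The root therefore extends over the reglued pieces.
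\end{proof}

Suppose that $M$ contains a symplectic product $F\times F'$ of surfaces, with disjoint handles chosen in both factors. For curves $c\subset F$ and $c'\subset F'$ of these handles we write $(c\times c';\gamma)$ for the surgery on $c\times c'$ along $\gamma\in\{c,c'\}$. In the product of two handles we always use a pair of tori which have one factor in common and whose other factors are dual, such as $a\times u$ and $b\times u$. They are made disjoint by taking two parallel copies of the common factor. A curve in one factor defines a conjugacy class in the fundamental group of the surgered manifold, by placing it over a point outside the handles of the other factor. The following is well known, cf.~\cite{BK,FPS}.

\begin{lem}\label{lem pi1}
Let $G$ be a quotient of the fundamental group of the surgered manifold.
\begin{enumerate}
\item For each surgery $(c\times c';\gamma)$, the curve $\gamma$ is trivial in $G$ if and only if the meridian of $c\times c'$ is. Both are trivial if the dual of $c$ or the dual of $c'$ is trivial in $G$.
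\item If all surgery curves are trivial in $G$, then $G$ is a quotient of $\pi_1(M)$ modulo the surgery curves.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the pair $a\times u'$, $b\times u''$, where $u',u''$ are parallel to $u$, and let $v$ be the dual of $u$. If $b'$ is parallel to $b$, then $b'\times v$ meets $a\times u'$ once and misses all other surgery tori. Hence the meridian of $a\times u'$ is a commutator of the two factors of $b'\times v$. The complement of $a\cup b$ in its handle is connected, and the outer component of the complement of $u'\cup u''$ is adjacent to both curves. So these two factors, and the Lagrangian push-offs of $a$ and $u'$, can be moved to their standard positions without crossing a surgery torus. The second torus is treated in the same way. This proves (1), since the surgery makes the meridian conjugate to $\gamma^{\pm1}$. For (2) note that $\pi_1(M)$ is the fundamental group of the complement of the tori modulo the meridians.
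\end{proof}

\section{Five building blocks for odd divisibility}\label{sect blocks}

In this section $d\geq3$ is odd and $g=d+1$. For $j=0,\dots,4$ we construct a symplectic 4-manifold $P_j$ with a connected symplectic surface $\Sigma$ of genus $g$ such that
\begin{equation}\label{eq blocks}
\sigma(P_j)=0,\qquad \Sigma^2=4-j,\qquad K+\Sigma=dA,\qquad A^2=j
\end{equation}
for an integral class $A$. Let $Q_j$ be the blow-up of $P_j$ in $4-j$ points of $\Sigma$. The proper transform, still called $\Sigma$, has self-intersection $0$, and $K+\Sigma$ on $Q_j$ is the pull-back of $dA$. We fix a parallel copy $\Sigma'$ of $\Sigma$ in $Q_j$ and set
\[
G_j=\pi_1(Q_j\setminus\Sigma').
\]
For $j\leq3$ an exceptional sphere meets $\Sigma'$ once, so that $G_j=\pi_1(P_j)$. In the next proposition all systems of curves on $\Sigma$ are disjoint and have connected complement.

\begin{prop}\label{prop blocks}
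There are pairs $(P_j,\Sigma)$ satisfying \eqref{eq blocks} with the following properties.
\begin{itemize}
\item[(a)] The map $\pi_1(\Sigma)\to G_0$ is onto and $b_1(Q_0)=g$. There are curves $e_1,e_2,e_3\subset\Sigma$ such that $e_1$ is trivial in $G_0$, the curves $e_2$ and $e_3$ are conjugate in $G_0$, and $e_3$ is primitive in the free abelian group $H_1(Q_0;\Z)$.
\item[(b)] For $1\leq j\leq4$ there are curves $c_1,c_2\subset\Sigma$ which form a basis of $H_1(Q_j;\Z)\cong\Z^2$, and $G_j$ modulo $c_1$ is cyclic, generated by $c_2$.
\item[(c)] For $1\leq j\leq3$ the groups $\pi_1(\Sigma\setminus c_1)$ and $\pi_1(\Sigma)$ have the same image in $G_j$.
\item[(d)] For $j=4$ there are curves $a_1,a_2\subset\Sigma$ which are trivial in every quotient of $G_4$ in which $\pi_1(\Sigma\setminus a_1)$ and $\pi_1(\Sigma)$ have the same image.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{The case $\mathbf{j=0}$.} Let $k=(d+1)/2\geq2$ and $P_0=\Sigma_k\times S^2$. Let $\Sigma$ be the smoothing of the union of two horizontal sections and one fibre $f$. It has genus $2k$ and self-intersection $4$, and $K+\Sigma=df$. It consists of two copies of $\Sigma_k^\circ$, joined by an annulus which lies over the missing disk.

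Choose a properly embedded arc and a closed curve in $\Sigma_k^\circ$ which are disjoint and have connected complement. Let $e_2,e_3$ be the two copies of the closed curve. Let $e_1$ consist of the two copies of the arc, with corresponding endpoints joined by disjoint arcs in the annulus. Since $G_0=\pi_1(\Sigma_k)$, statement (a) follows.

\medskip
\textbf{The cases $\mathbf{j=1,2,3}$.} We start from a sphere bundle $R\to\Sigma_b$ with fibre $f$, a symplectic section $H$, and a connected symplectic surface $D$ of self-intersection $0$ which is an unbranched covering of $\Sigma_b$.

For $j=2$ let $R=\Sigma_b\times S^2$ and let $H,D$ be disjoint horizontal sections. Then $K_R=-2D+(2b-2)f$.

For $j=1,3$ consider first the symmetric square of an elliptic curve $E$, ruled over $E$ by the sum map. It contains the section $H=\{\{0,x\}\}$ and the unbranched bisection $D=\{\{x,x+\xi\}\}$, where $x$ runs over $E$ and $\xi$ is a point of order $2$. They meet once transversely. We have $H^2=1$, $D=2H-f$ and $K=-D$. Let $R$ be the fibre sum with $f\times\Sigma_{b-1}$, and extend $H$ and $D$ to $R$. By \eqref{eq product sum},
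\[
H^2=H\cdot D=1,\qquad 2H=D+f,\qquad K_R=-D+(2b-2)f.
\]

Choose $b$, $h$ and a surface $\Sigma_R\subset R$ according to the following table. Here a sum stands for the smoothing of the union, and in the first row a parallel copy of $D$ is used.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|}\hline
j & d\bmod 4 & b & h & \Sigma_R & A\\ \hline\hline
1&1&(d+3)/4&(d-1)/4&H+D&H\\ \hline
1&3&(d+1)/4&(d+1)/4&H+f&H\\ \hline
2&1,3&(d+1)/2&(d+1)/2&H+f&H+f\\ \hline
3&1&(d+3)/4&(3d+1)/4&H&H+D\\ \hline
3&3&(3d+3)/4&(d+1)/4&H&H+f\\ \hline
\end{array}
\]
In each row $b$ and $h$ are positive integers, $\Sigma_R$ is connected and meets $D$ in positive transverse points (at least one), and
\[
K_R+2hD+\Sigma_R=dA,\qquad A^2=j,\qquad \Sigma_R^2=4-j,\qquad A\cdot\Sigma_R=2.
\]
Let $P$ be the sum of $R$ with $D\times\Sigma_h$ and $\Sigma=p^{-1}(\Sigma_R)$. By \eqref{eq product sum} the pair $(P,\Sigma)$ satisfies \eqref{eq blocks}, and $\Sigma$ has genus $d+1$ by adjunction. It is the union of $\Sigma_0=\Sigma_R\setminus\nu D$ and the surfaces $\{x\}\times\Sigma_h^\circ$ for $x\in\Sigma_R\cap D$, where $\nu D$ is a tubular neighbourhood.

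Choose handles $(\alpha_i,\beta_i)$, $1\leq i\leq b$, in $\Sigma_b$ such that $D\to\Sigma_b$ is trivial over all of these curves except possibly $\alpha_1$. They give disjoint handles $(a_i,b_i)$ in $D\setminus\Sigma_R$, where $a_1$ is the preimage of $\alpha_1$ and the other curves are lifts. Choose handles $(u_k,v_k)$, $1\leq k\leq h$, in $\Sigma_h^\circ$. Let $P_j$ be the result of the following surgeries in $D\times\Sigma_h^\circ$:
\begin{gather*}
(a_1\times u_1;u_1),\qquad (a_i\times u_1;a_i)\ \ (i\geq2),\qquad (b_i\times u_1;b_i)\ \ (i\geq1),\\
(a_1\times u_k;u_k),\quad (a_1\times v_k;v_k)\ \ (k\geq2).
\end{gather*}
Fix $x_0\in\Sigma_R\cap D$. Let $c_1=\{x_0\}\times v_1$ and let $c_2$ be the lift of $\alpha_1$ to the part of $\Sigma$ coming from $H$.

There are obvious maps from $P$ to $\Sigma_b$ and to $\Sigma_h=\Sigma_h^\circ/\partial\Sigma_h^\circ$. They send the surgery curves together with $c_1,c_2$ to a basis of $H_1(\Sigma_b)\oplus H_1(\Sigma_h)$. By Lemma \ref{lem lutt}, the conditions \eqref{eq blocks} hold for $P_j$. The cohomology classes dual to $c_1$ and $c_2$ vanish on the surgery curves, so they extend to $P_j$.

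Now set $c_1=1$ in $G_j$. By Lemma \ref{lem pi1} the surgery curves in the first line die, because $v_1$ is dual to $u_1$. Then those in the second line die, because $b_1$ is dual to $a_1$. Thus all $u_k,v_k$ are trivial, and our group is a quotient of $\pi_1(R)=\pi_1(\Sigma_b)$ in which all standard generators except $\alpha_1$ are trivial. This proves (b).

For (c) we use a base point $(x_0,y_0)$ with $y_0\in\partial\Sigma_h^\circ$. The complement $R\setminus\nu D$ is a disk or annulus bundle over $\Sigma_b$. Its fundamental group is generated by a meridian of $D$ and lifts of generators of $\pi_1(\Sigma_b)$. Therefore
\begin{equation}\label{eq onto}
\pi_1(\Sigma_0)\longrightarrow\pi_1(R\setminus\nu D)\quad\text{is onto.}
\end{equation}
Let $u,v$ be the standard based loops in the first handle of $\{x_0\}\times\Sigma_h^\circ$, where $v$ is disjoint from $c_1$ and $u$ crosses it once. Then $\pi_1(\Sigma)$ is generated by $u$ and $\pi_1(\Sigma\setminus c_1)$. Choose a loop $\lambda$ in $D$, based at $x_0$, which crosses $a_1$ once and misses $b_1$ and the other handles. The product of $\lambda$ with the first handle of $\Sigma_h^\circ$ meets only the surgery torus $a_1\times u_1$. The surgery on this torus is along $u_1$, so it turns the product into the mapping torus of $\tau_{u_1}^{\pm1}$. Hence in $G_j$ the element $\lambda v\lambda^{-1}$ equals $vu^{\pm1}$ or $u^{\pm1}v$. The loop $\lambda\times\{y_0\}$ lies in $R\setminus\nu D$. By \eqref{eq onto} it is in the image of $\pi_1(\Sigma_0)$, and $\Sigma_0\subset\Sigma\setminus c_1$. So $u$ lies in the image of $\pi_1(\Sigma\setminus c_1)$, which proves (c).

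\medskip
\textbf{The case $\mathbf{j=4}$.} Let $h=(d+1)/2$ and consider $\Sigma_g\times\Sigma_h$, with handles $(a_i,b_i)$ in the first factor and $(u_k,v_k)$ in the second. Let $\Sigma=\Sigma_g\times\{y_0\}$ and $\Sigma'$ lie over two points outside the handles. Then $K+\Sigma=d(\Sigma+2\Sigma_h)$, so \eqref{eq blocks} holds. Let $P_4$ be the result of the surgeries
\begin{gather*}
(a_1\times v_1;v_1),\\
(a_i\times u_1;a_i)\ \ (i\geq1),\qquad (b_2\times u_1;u_1),\qquad (b_i\times u_1;b_i)\ \ (i\geq3),\\
(b_2\times u_k;u_k),\quad(b_2\times v_k;v_k)\ \ (k\geq2).
\end{gather*}
The surgery curves together with $c_1=b_1$ and $c_2=b_2$ form a basis of the first homology. As before, \eqref{eq blocks} holds for $P_4$ and the classes dual to $c_1,c_2$ extend to $P_4$.

In a quotient of $G_4$ in which $v_1$ is trivial, all surgery curves are trivial by Lemma \ref{lem pi1}: first those in the second line, and then those in the third, because $a_2$ is dual to $b_2$. Such a quotient is a quotient of $\pi_1(\Sigma_g\times\Sigma_h^\circ)$ in which only $b_1$ and $b_2$ survive. Since $b_1=1$ implies $v_1=1$, statement (b) follows.

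For (d) let $u$ be a simple loop through $y_0$, parallel to $u_1$, which meets $v_1$ once and misses the other curves of $\Sigma_h$ used in the surgeries. Then $(\Sigma_g\setminus\nu a_1)\times u$ is disjoint from all surgery tori. Hence $u$ commutes in $G_4$ with the image of $\pi_1(\Sigma\setminus a_1)$, where we take the base point on $b_1\times\{y_0\}$. In a quotient as in (d) it therefore commutes with $b_1$. The torus $b_1\times u$ meets $a_1\times v_1$ once and no other surgery torus, so $[b_1,u]$ is a meridian of $a_1\times v_1$. Thus $v_1$ is trivial, and so are the surgery curves $a_1$ and $a_2$.
\end{proof}

\section{Symplectic 4-manifolds with negative signature}\label{sect neg}

Sums of two blocks realize the largest negative signature in each residue class modulo $8$.

\begin{prop}\label{prop base}
Let $d\geq3$ be odd and $0\leq t\leq7$. There is a symplectic 4-manifold $X_t$ with
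\[
c_1^2(X_t)=td^2,\qquad\sigma(X_t)=t-8
\]
and canonical class divisible by $d$. It contains a symplectic surface $\Sigma'$ of genus $d+1$ and self-intersection $0$ such that $X_t\setminus\Sigma'$, and hence $X_t$, is simply-connected. For $t\geq1$ there is a symplectic torus of self-intersection $0$ in $X_t\setminus\Sigma'$.
\end{prop}
\begin{proof}
For $t\geq1$ we take $X_t=Q_i\#_\Sigma Q_j$, where $(i,j)=(0,t)$ if $t\leq4$ and $(i,j)=(t-4,4)$ if $t\geq5$. Let $\Sigma'$ be the parallel copy of $\Sigma$ in $Q_j$. By Lemma \ref{lem log sum} the invariants are as claimed. Since $i\leq3$, an exceptional sphere kills the meridian of $\Sigma$ in $Q_i$. Hence $\pi_1(X_t\setminus\Sigma')$ is the push-out of $G_i$ and $G_j$ over $\pi_1(\Sigma)$. We have to choose a gluing which identifies the $d$-spin structures and makes this push-out trivial.

Suppose that $\mathbf{i=0}$. The complement of two disjoint handles containing $c_1$ and $c_2$ in $\Sigma\subset Q_j$ has genus $d-1\geq2$. Since $H_1(Q_j)=\Z^2$, this complement contains a curve $c_3$ which is null-homologous in $Q_j$ and such that $\Sigma\setminus(c_1\cup c_2\cup c_3)$ is connected. Twist the root on $Q_0$ so that $w(e_3)=w(c_3)$. Then twist the root on $Q_j$ so that $w(c_1)=w(e_1)$ and $w(c_2)=w(e_2)$; this does not change $w(c_3)$. By Lemma \ref{lem match} there is a gluing which identifies the $d$-spin structures and maps $e_k$ to $c_k$ for $k=1,2,3$.

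In the push-out $c_1=e_1$ is trivial. So the image of $G_j$ is cyclic, generated by $c_2$, and the null-homologous curve $c_3$ is trivial. Since $c_2=e_2$ is conjugate to $e_3=c_3$, the image of $G_j$ is trivial. Then the image of $\pi_1(\Sigma)$ is trivial, and so is the image of $G_0$.

Suppose that $\mathbf{1\leq i\leq3}$ and $j=4$. Twist the root on $Q_i$ so that $w(c_1)=w(a_1)$ and $w(c_2)=w(a_2)$. By Lemma \ref{lem match} there is a gluing which identifies the $d$-spin structures and maps $c_1,c_2\subset Q_i$ to $a_1,a_2\subset Q_4$. By parts (c) and (d) of Proposition \ref{prop blocks}, these two curves are trivial in the push-out. By part (b) they normally generate $G_i$. So the image of $\pi_1(\Sigma)$ is trivial, and part (b) for $j=4$ shows that the push-out is trivial.

In both cases $K$ is divisible by $d$ by Lemma \ref{lem log sum}. With $g=d+1$ we have $b_1(Q_i)+b_1(Q_j)\leq g+2<2g$, so Lemma \ref{lem rim} provides the torus.

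Finally let $\mathbf{t=0}$. Let $X_0$ be the result of knot surgery on a fibre $F$ of $E(1)$, with a fibred knot of genus $(d+1)/2$. Its canonical class is $dF$. The proper transform $C\subset E(1)$ of a general line through one of the nine base points is a sphere of self-intersection $0$ which meets $F$ twice. Together with two Seifert surfaces it forms a symplectic surface $\Sigma'\subset X_0$ of genus $d+1$ and self-intersection $0$.

The complement $E(1)\setminus(F\cup C)$ is simply-connected, because one exceptional sphere meets $F$ and $C$ once each and another meets only $F$. The rest of $X_0\setminus\Sigma'$ is a bundle of Seifert surfaces over a twice punctured torus. Its fundamental group is generated by the knot group and loops in $\partial\nu F\setminus C$. These loops are trivial and include the meridian of the knot. Hence $X_0\setminus\Sigma'$ is simply-connected.
\end{proof}

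\begin{thm}[Negative signature]\label{thm neg}
Let $d\geq2$. A lattice point $(x,y)$ with $y<8x$ is $d$-realized if and only if it is $d$-allowed. If $y>0$ and $y-8x\leq-16$, the manifold can be chosen to contain a symplectic torus of self-intersection $0$.
\end{thm}
\begin{proof}
By Section \ref{sect restrict} we only have to realize the allowed points for which $d$ is odd, $y>0$, and $\sigma=y-8x$ is equal to $-8$ or not divisible by $8$. Since $d^2\equiv1$ mod $8$, we can write
\[
y=(t+8m)d^2,\qquad\sigma=t-8-8n,
\]
where $0\leq t\leq7$ and $m,n\geq0$, and $n=0$ if $t=0$. We start from $X_t$.

If $n\geq1$, choose $h\geq1$ such that $d$ divides $n+2h$. Let $N$ be the result of knot surgery on a fibre of $E(n)$ with a fibred knot of genus $h$. Then $K_N+2F=(n+2h)F$ and $N\setminus F$ is simply-connected. Sum $X_t$ with $N$ along the torus of Proposition \ref{prop base}, using Lemma \ref{lem torus sum}. This lowers the signature by $8n$ and does not change $c_1^2$. The canonical class is still divisible by $d$, and the complement of $\Sigma'$ is still simply-connected and contains a symplectic torus parallel to $F$.

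If $m\geq1$, we then take the sum along $\Sigma'$ with the surface bundle $Y_{d+1,md}$ of Fintushel and Stern \cite{FSfam}. By \cite[Proposition 18]{H} the result is simply-connected, has canonical class divisible by $d$ and has the same signature, while $c_1^2$ grows by $8md^2$.

The final manifold has the required invariants and contains a parallel copy of $\Sigma'$. By adjunction $K\cdot\Sigma'=2d$, so the divisibility of $K$ is $d$ or $2d$. Since $\sigma$ is not divisible by $16$, Rochlin's theorem excludes $2d$.
\end{proof}

\begin{ex}
For every odd $d\geq3$ the manifold $X_1$ has $c_1^2=d^2$ and divisibility $d$, as asked for in \cite[Question 24]{H}. It has $\sigma=-7$ and $\chi_h=(d^2+7)/8$. For $d=3$ it is homeomorphic to $3\mathbb{C}P^2\#10\overline{\mathbb{C}P^2}$ by Freedman's theorem.
\end{ex}

\section{Lefschetz fibrations near the Bogomolov--Miyaoka--Yau line}\label{sect lefschetz}

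In this section $r$ is even and roots have order $r$. Let $F$ be a surface of genus $g\geq5$ with an $r$-spin structure $s$, and let $\Mod[s]$ be the stabilizer of $s$ in the mapping class group. A curve $c$ is \emph{admissible} if $w(c)=0$. Such a curve is non-separating, because separating curves have odd winding number. We need three known facts.
\begin{itemize}
\item[(S1)] Two $r$-spin structures on $F$ are related by a diffeomorphism if and only if the induced spin structures have the same Arf invariant \cite{RW}, \cite[Lemma 2.15]{CS}.
\item[(S2)] The group $\Mod[s]$ acts transitively on admissible curves \cite[Section 4]{Sa}.
\item[(S3)] The group $\Mod[s]$ is generated by the Dehn twists along admissible curves \cite{CS}.
\end{itemize}

Finitely many admissible curves normally generate $\pi_1(F)$. To see this, use (S1) to find a geometric symplectic basis on which $w$ vanishes, except that possibly $w(b_1)=1$. In the latter case a band sum of $b_1$ and $a_2$, attached on the appropriate side of $b_1$, is admissible by the formula for the boundary of a pair of pants.

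We give Lefschetz fibrations with fibre $F$ the symplectic structure of \cite[Theorem 10.2.18]{GS}. Its canonical bundle is that of an almost complex structure adapted to the fibration. A root of $K$ over a part of the base induces locally constant $r$-spin structures on the smooth fibres. Near a critical point $K$ has only one root, which comes from the form $dz_1\wedge dz_2$. Since this form induces $dz_1/z_1$ on the nearby fibres, all vanishing cycles are admissible. Conversely, for a fibration over a disk whose vanishing cycles are admissible, the root over $F\times D^2$ given by $s$ extends over the Lefschetz handles.

\begin{lem}\label{lem pencil}
Suppose that $r$ divides $g-1$. Then there is a Lefschetz fibration $S\to S^2$ with fibre $F$ and at least one critical point, and a root of $K_S+F$ which induces $s$.
\end{lem}
\begin{proof}
Let $C$ be a complex curve of genus $k\in\{0,1\}$ and $L$ a line bundle of degree $g+1-2k$ on $C$. The bundle $L\boxtimes\mathcal{O}(2)$ on $C\times\mathbb{C}P^1$ is very ample. Let $S$ be the blow-up of the base points of a Lefschetz pencil in this linear system. The class $K_S+F$ is the pull-back of $K_C\otimes L$, which has degree $g-1$. So the fibres have genus $g$, and a holomorphic root $\Lambda$ of $K_C\otimes L$ gives a root of $K_S+F$. There are critical points because $S$ has a section of self-intersection $-1$.

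A fibre is a double covering $\pi\colon F\to C$ with $\pi_*\mathcal{O}_F=\mathcal{O}_C\oplus L^{-1}$. Its spin structure is $\pi^*\theta$, where $\theta=\Lambda^{r/2}$. The Arf invariant is the parity of $h^0(\pi^*\theta)$, see \cite{J}. By Serre duality and the Riemann--Roch theorem
\[
h^0(\pi^*\theta)=h^0(\theta)+h^0(\theta\otimes L^{-1})=h^0(\theta)+h^1(\theta)\equiv\tfrac12(g-1)+1-k\mod 2.
\]
Both parities occur as $k$ varies, and the claim follows from (S1).
\end{proof}

\begin{cor}\label{cor positive}
If $r$ divides $g-1$, then every element of $\Mod[s]$ is a product of right-handed Dehn twists along admissible curves.
\end{cor}
\begin{proof}
The monodromy relation of $S$ expresses the inverse of one admissible twist as such a product. By (S2) this is then possible for the inverse of every admissible twist. Now apply (S3).
\end{proof}

The Cartwright--Steger surface is a compact quotient of the complex 2-ball by an arithmetic lattice of simple type, that is, one defined by a Hermitian form over a number field. Its Albanese map is a fibration of genus $19$ over an elliptic curve \cite{CKY}, and the singular fibres are reduced with only nodes \cite{KY}. By a theorem of Stover and Toledo \cite[Theorem 1.1 and Section 2]{ST}, for every $N\geq1$ a compact ball quotient of simple type has a finite unbranched covering whose canonical class is divisible by $N$.

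\begin{prop}\label{prop Wn}
Let $r$ be even. There are an integer $\sigma_0>0$ and simply-connected symplectic 4-manifolds $W_n$, $n\geq1$, with canonical class divisible by $r$, such that
\[
\sigma(W_n)-n\sigma_0\qquad\text{and}\qquad 9\chi_h(W_n)-c_1^2(W_n)
\]
are bounded independently of $n$. Each $W_n$ contains a symplectic torus of self-intersection $0$.
\end{prop}
\begin{proof}
Let $Y$ be a connected finite unbranched covering of the Cartwright--Steger surface with $K_Y$ divisible by $2r$, and let $\sigma_0=\sigma(Y)$. Then $e(Y)=3\sigma_0>0$. The map from $Y$ to the Albanese curve has reduced fibres, so the finite part of its Stein factorization is unbranched. Thus $Y$ is a Lefschetz fibration over a torus with connected fibre $F$ of genus $g\geq19$, where we allow several nodes on one fibre. By adjunction $r$ divides $g-1$. A root of $K_Y$ induces an $r$-spin structure $s$ on $F$ which is invariant under the monodromy, and the vanishing cycles are admissible.

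Cut the base torus along a non-separating circle of regular values with monodromy $\phi\in\Mod[s]$. We get a fibration over an annulus with the same Euler characteristic as $Y$ and, by Novikov additivity, the same signature. Glue $n$ copies of it end to end. The boundary monodromies are $\phi$ and $\phi^{-1}$, independently of $n$. By Corollary \ref{cor positive} we can close up the two ends with two fixed Lefschetz fibrations over the disk whose vanishing cycles are admissible. The result is a Lefschetz fibration $Y_n\to S^2$ with admissible vanishing cycles, for which $e(Y_n)-3n\sigma_0$ and $\sigma(Y_n)-n\sigma_0$ are constant.

Take a product of admissible twists along curves which normally generate $\pi_1(F)$, and write its inverse as in Corollary \ref{cor positive}. This defines a Lefschetz fibration $V\to S^2$ with admissible vanishing cycles, which is simply-connected by \cite[Proposition 8.1.9]{GS}. Let $Y_n'$ be the fibre sum of $Y_n$ and two copies of $V$. Here and below the fibres are identified so as to preserve $s$.

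The canonical bundle of $Y_n'$ has a root on the complement of one fibre which induces $s$. It extends to a root of $K+cF$ for the value $c\in\{0,\dots,r-1\}$ determined by its restriction to the meridian. Write $K+cF=K+F+(c-1)F_1$ with a second fibre $F_1$, and take the sum along $F$ with the fibration $S$ of Lemma \ref{lem pencil}. As in Lemma \ref{lem log sum} the roots glue, and give a root of $K+(c-1)F_1$ which induces $s$. Hence the fibre sum $W_n$ of $Y_n'$ with $c$ copies of $S$ has canonical class divisible by $r$.

The manifold $W_n$ is simply-connected because its vanishing cycles include those of $V$. It is the fibre sum of $V$ and another simply-connected fibration, so Lemma \ref{lem rim} provides the torus. Finally, $W_n$ differs from $Y_n$ by at most $r+1$ summands $V$ and $S$. The bounds follow from $9\chi_h-c_1^2=\frac14(e-3\sigma)$.
\end{proof}

\section{Symplectic 4-manifolds with non-negative signature}\label{sect pos}

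The gaps between the manifolds $W_n$ can be filled with the manifolds of Theorem \ref{thm neg}.

\begin{thm}[Arbitrary signature]\label{thm pos}
For every $d\geq2$ there is a constant $C(d)$ such that every $d$-allowed point $(x,y)$ with
\[
y\leq9x-C(d)
\]
is $d$-realized.
\end{thm}
\begin{proof}
We first build a connecting piece $Z$. The elliptic surface $E(2)_{d+1}$ is simply-connected and has canonical class $df$ with $f$ indivisible. Away from the multiple fibre it contains two disjoint nuclei whose regular fibres are rim tori $T_1,T_2$, see \cite[Example 30]{H}. We may assume that both tori are symplectic. The nuclei have unimodular intersection forms and are orthogonal to $f$, so there is a surface $B$ disjoint from them with $f\cdot B=1$. Let $Z$ be the result of knot surgeries along parallel copies of $T_1$ and $T_2$, with fibred knots of genus $d-1$. Then
\[
(\chi_h(Z),c_1^2(Z))=(2,0),\qquad K_Z+2T_1+2T_2=d(f+2T_1+2T_2).
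\]
Moreover $K_Z\cdot B=d$, and $Z\setminus(T_1\cup T_2)$ is simply-connected.

Let $(x,y)$ be $d$-allowed with $y\leq9x-C(d)$. By Theorem \ref{thm neg} we may assume that $\sigma=y-8x\geq0$. Take the manifolds $W_n$ for $r=2d$ and let $n$ be minimal with $\sigma(W_n)\geq\sigma+32$. Put
\[
(x',y')=(x,y)-(\chi_h(W_n),c_1^2(W_n))-(2,0).
\]
By Proposition \ref{prop Wn} there is a constant $C_1$, depending only on $d$, such that
\[
-C_1\leq y'-8x'\leq-16,\qquad 9x'-y'\geq C(d)-C_1.
\]
Since $y'=8(9x'-y')+9(y'-8x')$, we have $y'>0$ if $C(d)$ is large enough. The congruences that define allowed points are preserved under differences, so $(x',y')$ is $d$-allowed. By Theorem \ref{thm neg} it is $d$-realized by a manifold $X'$ which contains a symplectic torus of self-intersection $0$.

Let $X$ be the sum of $Z$ with $W_n$ along $T_1$ and with $X'$ along $T_2$, as in Lemma \ref{lem torus sum}. It has invariants $(x,y)$. It is simply-connected because $W_n$, $X'$ and $Z\setminus(T_1\cup T_2)$ are. Its canonical class is divisible by $d$ and satisfies $K_X\cdot B=d$, so the divisibility is exactly $d$.
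\end{proof}

The manifolds $W_n$ also give a statement without a condition on the canonical class.

\begin{cor}\label{cor minimal}
There is a constant $C$ such that every lattice point with $0\leq y\leq9x-C$ is realized by a simply-connected minimal symplectic 4-manifold.
\end{cor}
\begin{proof}
For $y<8x$ this is proved in \cite{AP}. By \cite[Theorem 2]{AP}, if a simply-connected minimal symplectic 4-manifold contains a symplectic torus of self-intersection $0$, then its invariants can be increased by any $(x',y')$ with $0\leq y'\leq8x'-1$ within the class of simply-connected minimal symplectic manifolds. For $y\geq8x$ apply this to $W_n$, where $r=2$ and $n$ is minimal with $\sigma(W_n)>y-8x$. The manifold $W_n$ is minimal because it is spin. As in the previous proof, the required pair $(x',y')$ has $y'\geq0$ if $C$ is large.
\end{proof}

For each $d$, the allowed points below the Bogomolov--Miyaoka--Yau line which are not covered by Theorems \ref{thm neg} and \ref{thm pos} have non-negative signature and lie on finitely many lines of slope $9$. Our method does not reach them, because closing up the covering and killing its fundamental group always costs a fixed amount. We therefore leave the following open.

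\begin{quest}
Is every $d$-allowed point with $8x\leq y<9x$ also $d$-realized?
\end{quest}

\end{document}
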